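\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Del}{\mathsf{C}}
\newcommand{\Ins}{\mathsf{E}}
\newcommand{\toD}{\overset{\mathcal{D}}{\longrightarrow}}

\begin{document}
\title{Fluctuations and phase transitions of the batch latency for a tandem of queues with general, unequal service time distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time $L(m,n)$ that a batch of $n$ customers needs to pass through $m$ queues in tandem which are in equilibrium with a Poisson stream. Each server has its own service time distribution, taken from a class that contains all phase-type laws. We first determine the location and the variance of $L(m,n)$, the latter up to constant factors, from the mean sojourn time of a single customer as a function of the load. The bounds are uniform in the number, the laws and the order of the servers, and they hold across the phase transitions. We then prove that the transitions found by Baik and Nadakuditi for exponential servers occur in this generality. On one side of the threshold the fluctuations are $o(\sqrt m)$. On the other side they are of order $\sqrt m$, and we identify their law. It is normal for a high arrival rate or a single bottleneck, and it is that of the largest eigenvalue of an $r\times r$ GUE matrix for $r$ identical bottlenecks in arbitrary positions.
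\end{abstract}

\section{Introduction}

The transfer of a large file over a multi-hop network and the passage of a large order through a production line are both modelled by a batch of customers crossing a tandem of queues \cite{GW,BBM}. Baik and Nadakuditi \cite{BN} analyzed the latency $L(m,n)$ of such a batch for exponential servers with arbitrary rates $\mu_1,\dots,\mu_m$. Their answers are expressed through the function
\begin{equation}\label{eq:BN}
 l_m(z)=\sum_{i=1}^m\frac1{\mu_i-z}+\frac nz .
\end{equation}
Its critical point is a threshold. The fluctuations are of order $m^{1/3}$ until the arrival rate rises above the threshold or the rate of one server falls below it, and then they become normal and of order $m^{1/2}$.

That analysis starts from a determinantal formula. For other service time distributions no such formula is available, and even the equilibrium is unknown. When the servers differ from each other, there is also no translation invariance along the line and there need not be a limit shape.

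In this paper we show that much of the picture survives. The sum in \eqref{eq:BN} is the mean sojourn time of one customer under Poisson arrivals of rate $z$, and this quantity makes sense for any tandem. We prove that the level sets of the resulting function give the exact order of the fluctuations of $L(m,n)$ (Theorem~\ref{thm:scale}). One rule covers the subcritical regime, both supercritical regimes and the crossovers between them. We then obtain the phase transitions and the supercritical limit laws (Theorem~\ref{thm:phase}). Neither result assumes any convergence or regularity of the sequence of service laws. The main tool is a pair of inequalities that takes the place of Burke's theorem \cite{Burke}.

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} gives examples. The inequalities are proved in Section~\ref{sec:burke}. Section~\ref{sec:int} explains informally where the scale comes from, and Sections~\ref{sec:scale} and~\ref{sec:phase} contain the remaining proofs. Standard tools are collected in the appendix.

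\section{Main results}\label{sec:main}

\subsection{Problem}

There are $m$ single-server, first-in first-out queues in series, with unlimited buffers. The service times $w(i,j)\ge0$ of customer $j\in\Z$ at server $i$ are independent, and their law depends only on $i$. Fix $b\ge0$, $B>0$ and a positive nonincreasing function $q$. We assume that every service time $w$ satisfies, for all $s,t\ge0$,
\begin{equation}\label{eq:class}
 \Prob(w>s+t+b)\le\Prob(w>s)\,\Prob(w>t),\qquad \E w\le B,\qquad \Prob(w>t)\ge q(t).
\end{equation}
For $b=0$ the first condition says that $w$ is new better than used, as are the gamma and Weibull laws of shape at least one. For large $b$ it holds whenever $\Prob(w>t)$ is comparable to $(1+t)^ke^{-\theta t}$ with $k\ge0$, and so for every phase-type law. Any finite family of such laws, rescaled by factors from a compact subset of $(0,\infty)$, satisfies \eqref{eq:class} with common $b,B,q$. Note that \eqref{eq:class} gives $\Prob(w>k(2B+b))\le2^{-k}$, so the tails are uniformly exponential.

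Let $y_i=\E w(i,1)$ and $y_*=\max_iy_i$. The system is in equilibrium with a Poisson stream of rate $\alpha\in[0,1/y_*)$. At an arrival epoch, taken as time $0$, a batch of $n$ customers enters in place of one. The latency $L(m,n)$ is the time at which the last of them leaves queue $m$. For $\alpha=0$ the queues are initially empty, and $1/\alpha=\infty$.

For $x>y_*$, let $W(x)$ be the mean sojourn time of a customer in the whole tandem, in equilibrium with Poisson arrivals of mean spacing $x$. Define
\[
 l(x)=W(x)+(n-1)x .
\]
This function is convex and continuously differentiable, and it tends to $\infty$ as $x\downarrow y_*$ (Lemma~\ref{lem:basic}).

Constants $c,C>0$ may change from line to line. They depend only on $b,B,q$ and on parameters declared to be fixed, and never on $m$, $n$ or the particular tandem. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{The departure process}

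We write $Y\le_{\rm cx}Y'$ if $\E\phi(Y)\le\E\phi(Y')$ for all convex $\phi$.

\begin{thm}[Burke inequalities]\label{thm:burke}
Consider the equilibrium with Poisson arrivals of mean spacing $x>y_*$. Let $Y_k$ be the sum of $k\ge1$ consecutive interdeparture times from queue $m$. Then, for every $m$,
\[
 kx+\varepsilon S_{k-1}\ \le_{\rm cx}\ Y_k\ \le_{\rm cx}\ (x+b)(\xi_1+\dots+\xi_k)-bk .
\]
Here $\varepsilon=q(x+1)/4$, $S$ is a simple symmetric random walk, and the $\xi_j$ are independent exponential variables of mean one.
\end{thm}

\subsection{Non-asymptotic result. The order of the fluctuations}

Fix $\Gamma\ge1$ and assume that
\begin{equation}\label{eq:H}
 \alpha\ge1/\Gamma,\qquad\text{or}\qquad n\ge2\ \text{ and }\ m\le\Gamma n .
\end{equation}
Let $l_*$ be the minimum of $l(x)$ over $y_*<x\le1/\alpha$, and let
\[
 I(s)=\{x:\ y_*<x\le1/\alpha,\ \ l(x)\le l_*+s\}.
\]
The length $|I(s)|$ is positive, nondecreasing and continuous for $s>0$. Hence there is a unique $\sigma>0$ such that
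\begin{equation}\label{eq:sigma}
 \sigma\,|I(\sigma)|=1 .
\end{equation}

\begin{thm}[Location and scale]\label{thm:scale}
Assume \eqref{eq:class} and \eqref{eq:H}. Then
\[
 0\le l_*-\E L(m,n)\le C\sigma,\qquad c\sigma^2\le\Var L(m,n)\le C\sigma^2,
\]
and $\Prob(|L(m,n)-l_*|>t\sigma)\le C\exp(-ct^{1/4})$ for all $t>0$.
\end{thm}

Convexity of $W$ alone now produces the exponent $1/3$ in an averaged sense.

\begin{cor}[Cube root bounds]\label{cor:cube}
Let $\alpha=0$ and fix $c_0,X_0>0$. For every tandem and every $\eta>0$ the following hold.
\begin{enumerate}[(i)]
\item $\Var L(m,n)\ge\eta^2m^{2/3}$ for all but at most $C\eta^3m$ of the integers $n\ge\max(2,m/\Gamma)$.
\item Put $n(x)=1+\lceil-W'(x)\rceil$. Then $\Var L(m,n(x))\le\eta^{-2}m^{2/3}$ for all $x\in[y_*+c_0,X_0]$ outside a set of measure at most $C\eta^3$.
\end{enumerate}
\end{cor}

\subsection{Asymptotic result. The phase transitions}

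We now let $m,n\to\infty$ with $m/n\to\gamma\in(0,\infty)$ and $\alpha$ fixed. The service laws may change arbitrarily with $m$, subject to \eqref{eq:class} and $\liminf(1/\alpha-y_*)>0$.

\begin{thm}[Phase transitions]\label{thm:phase}
We have $L(m,n)/l_*\to1$ in probability. Moreover, the following hold.
\begin{enumerate}[(a)]
\item If $l$ has a minimizer in $[y_*+c_0,1/\alpha-c_0]$ for a fixed $c_0>0$, then $\sigma=o(\sqrt m)$. In particular $(L(m,n)-l_*)/\sqrt m\to0$ in $L^2$.
\item If $\alpha>0$ and $\limsup l'(1/\alpha)/m<0$, then
\[
 \frac{L(m,n)-l(1/\alpha)}{\alpha^{-1}|l'(1/\alpha)|^{1/2}}\toD\mathcal N(0,1).
\]
\item Fix $r\ge1$ and $c_0>0$. Suppose that $r$ servers, in any positions, have mean $y_*$ and variances converging to $v_1,\dots,v_r$, in their order along the line. Suppose that all other servers have mean at most $y_*-c_0$. These form $r+1$ consecutive blocks. Let $W_0,\dots,W_r$ be the functions $W$ of the blocks, with $W_p=0$ for an empty block, and put
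\[
 l_\circ(x)=\sum_{p=0}^rW_p(x)+(n-1)x .
\]
If $l_\circ$ has a minimizer $\hat x\in[y_*+c_0,1/\alpha-c_0]$, then $(L(m,n)-l_\circ(\hat x))/\sqrt m\to0$ in probability. If instead $\liminf l_\circ'(y_*)/m>0$, then
\begin{equation}\label{eq:gue}
 \frac{L(m,n)-l_\circ(y_*)}{l_\circ'(y_*)^{1/2}}\toD
 \max_{0=t_0\le\dots\le t_r=1}\ \sum_{p=1}^r\sqrt{v_p}\,\big(\beta_p(t_p)-\beta_p(t_{p-1})\big),
\end{equation}
where the $\beta_p$ are independent standard Brownian motions.
\end{enumerate}
\end{thm}

For $r=1$ the limit in \eqref{eq:gue} is $\mathcal N(0,v_1)$. For $v_1=\dots=v_r=v$ it is $\sqrt v$ times the largest eigenvalue of an $r\times r$ GUE matrix \cite{Bar,GTW}.

\begin{rmk}
We do not identify a limit law in case (a). We also do not prove that $W''\asymp m$, which would give $\sigma\asymp m^{1/3}$ at every subcritical point. The two exceptional sets in Corollary~\ref{cor:cube} are measured in different variables.
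\end{rmk}

\subsection{Related results from last passage percolation}

The latency is a directed last passage time. The closest earlier results are the following.
\begin{enumerate}[(1)]
\item For exponential servers, the limit laws are due to Johansson \cite{Joh}, Baik, Ben Arous and P\'ech\'e \cite{BBP}, and Baik and Nadakuditi \cite{BN}.
\item Cator and Groeneboom \cite{CG} and Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS} obtained cube root fluctuations by comparing stationary systems at nearby densities through their exit points. We borrow this strategy. Their method uses a product-form equilibrium, as does its recent extension in \cite{KSZ}.
\item For general identical servers, the leading order was found in \cite{GW,BBM}, and the limit shape is differentiable \cite{JRS}. Tracy--Widom limits in thin rectangles were proved in \cite{BS,BM}. For general laws that depend on the server, the leading order was studied in \cite{LS}.
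\item Preliminary preprints of December 2026 by Armstrong and by Bou-Rabee, Yang and Zhang report convergence to the directed landscape for certain planar first and last passage models. One of them includes a Brownian limit for Busemann increments; see \cite[Section 1]{KSZ}. Another draft, \emph{Two sources and the fluctuation scale in planar first-passage percolation}, states a variance bound of order $n^{2/3}$ for isotropic continuum metrics; see \cite{Spece}. We know these works only from the accounts cited and use none of their results. The title of the last one suggested looking at two competing sources in Section~\ref{sec:burke}.
\end{enumerate}
We therefore claim no priority for diffusive increments or for the exponent $1/3$ when the servers are identical. Our contributions are the uniform result for unequal servers with external arrivals, and the phase transitions for non-exponential laws.

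\section{Examples and discussions}\label{sec:ex}

\begin{example}[Exponential servers]
Here $b=0$, and by Burke's theorem the upper bound in Theorem~\ref{thm:burke} is an equality in law. We have $l(1/z)=l_m(z)-1/z$. The variance $\alpha^{-2}|l'(1/\alpha)|$ in Theorem~\ref{thm:phase}(b) is $l_m'(\alpha)+O(1)$, as in \cite{BN}. Part (c) agrees with \cite{BN} because $v_p=y_*^2$.
\end{example}

\begin{example}[The two thresholds]
Take any tandem, and place in front of it one server with variance $v$ and with a mean $y$ that exceeds the other means by a fixed amount. Then $l_\circ$ is the function $l$ of the original tandem. By (c), the new server is invisible on the scale $\sqrt m$ if $l'$ has a zero between $y$ and $1/\alpha$, away from both. If $l'(y)\ge cm$, it produces normal fluctuations of variance $v\,l'(y)$. By (b), arrivals produce normal fluctuations in the original tandem if $l'(1/\alpha)\le-cm$. The sign of the same function decides both transitions. The common threshold observed in \cite{BN} is thus not special to exponential servers.
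\end{example}

\begin{example}[The critical window]
Suppose that $W''\asymp m$ in a fixed neighbourhood of a zero $x_c$ of $l'$, and let $1/\alpha=x_c-d$ with $d\ge0$ small. Then $l(1/\alpha-u)-l_*\asymp mdu+mu^2$ for small $u\ge0$, and \eqref{eq:sigma} gives
\[
 \Var L(m,n)\asymp m^{2/3}+md .
\]
The transition takes place in a window of width $m^{-1/3}$.
\end{example}

\section{Proof of Theorem~\ref{thm:burke}}\label{sec:burke}

\subsection{Last passage formulation}

Let $G(a,e)$ be the maximal sum of the $w(i,j)$ along an up/right path from $(1,a)$ to $(m,e)$, with $G(a,e)=-\infty$ for $a>e$. We call the sites with a given $i$ a column. Let $(A(j))_{j\in\Z}$ be a random walk with exponential steps of mean one and $A(1)=0$, independent of the service times. If customer $j$ arrives at time $xA(j)$, then customer $n$ leaves the tandem at time \cite{GW,BBM}
\[
 D_x(n)=\max_{a\le n}\,[xA(a)+G(a,n)].
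\]
We denote the maximizing $a$ by $\tau_x(n)$. The sojourn times $D_x(n)-xA(n)$ form a stationary sequence, so $W(x)=\E D_x(1)$ and $l(x)=\E D_x(n)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item For $x>y_*$, the variable $D_x(1)$ has a finite exponential moment, and $\tau_x(n)$ exists and is unique almost surely. The function $W$ is convex and nonincreasing, and $W'(x)=\E A(\tau_x(1))$.
\item As $x\downarrow y_*$, we have $W(x)\to\infty$ and $\tau_x(n)\to-\infty$ almost surely.
\item For each $\eta>0$ there is $X_\eta$, depending only on $\eta,b,B$, such that $0\le W(x)-\sum_iy_i\le\eta m$ for $x\ge X_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
A path ending at $(m,1)$ is specified by its numbers of vertical steps in the $m$ columns. Put $M_i=\E e^{\theta w(i,1)}$. If $M_i<1+\theta x$ for all $i$, which holds for small $\theta>0$, then summing over paths gives
\[
 \E\sum_{a\le1}e^{\theta(xA(a)+G(a,1))}\le\prod_{i=1}^m\frac{M_i}{1-M_i/(1+\theta x)} .
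\]
This gives the moment and the existence of a maximizer. The maximizer is unique because the steps of $A$ have a density. Thus the convex function $x\mapsto D_x(1)$ has derivative $A(\tau_x(1))\le0$ at a given $x$, almost surely, and (i) follows. For (iii), choose $\theta$ with $\log M_i\le\theta(y_i+\eta/2)$, take $x$ large, and use Jensen's inequality. For (ii), use the paths whose vertical steps all lie in a column of mean $y_*$. A nondegenerate centered random walk is unbounded above, so $D_x(n)\to\infty$. The terms with $a$ bounded below stay bounded.
\end{proof}

We also use
\[
 R_x(a)=\max_{e\ge a}\,[G(a,e)-xA(e)].
\]
After reflecting both coordinates, its increments are those of the process $D_x$ of the reversed tandem. Since \eqref{eq:class} does not depend on the order of the servers, it suffices to prove Theorem~\ref{thm:burke} for $Y_k=R_x(1)-R_x(k+1)$, and the result then holds for both processes. Note that $\E Y_k=kx$.

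A \emph{profile} is a vector $h\in[-\infty,\infty)^N$ with $h_1$ finite; we set $h_{N+1}=-\infty$. Let $R^N(a)$ be the maximum defining $R_x(a)$, restricted to $e\le N$. For a tandem with no servers put $R^N(a)=-xA(a)$. Given a cut $J\in\{1,\dots,N\}$, define
\[
 M^-=\max_{a\le J}[h_a+R^N(a)],\qquad M^+=\max_{J<a\le N}[h_a+R^N(a)],\qquad F(h)=\E\max(M^-,M^+).
\]
Write $w_j=w(1,j)$. The first server acts on profiles by
\[
 (Th)_j=w_j+\max\big(h_j,(Th)_{j-1}\big),\qquad(Th)_0=-\infty .
\]
Then $F(h)=\E\tilde F(Th)$, where a tilde refers to the servers $2,\dots,m$. Let $h^-$ and $h^+$ be the restrictions of $h$ to $j\le J$ and to $j>J$, extended by $-\infty$.

\subsection{Removing a customer}

Let $(\Del_Jh)_j$ equal $h_j$ for $j<J$, $\max(h_J,h_{J+1}+b)$ for $j=J$, and $h_{j+1}+b$ for $j>J$. Let $J'$ be the first $j\in[J,N)$ with $h_{j+1}>(Th)_j$, and put $J'=N$ if there is none. So $J'$ ends the busy period that contains $J$.

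\begin{lem}\label{lem:del}
The vector $\Del_{J'}Th$ is stochastically smaller than $T\Del_Jh$ in the coordinatewise order.
\end{lem}

\begin{proof}
We prove this conditionally on $w_1,\dots,w_{J-1}$, by downward induction on $J$. For $J=N$ both vectors equal $Th$. Let $J<N$, and put $d=\max(h_J,(Th)_{J-1})$ and $u=h_{J+1}$. The two vectors have the same first $J-1$ coordinates. Let $V(v)$ be the random vector that starts with these coordinates, has $J$-th coordinate $v$, and continues by the recursion for $T$ with inputs $h_{j+1}+b$, $j>J$, and fresh service times. It is stochastically increasing in $v$. With $w$ a fresh service time, $T\Del_Jh$ has the law of $V(\max(d,u+b)+w)$.

Now condition on $w_J$ as well. If $d+w_J<u$, then $J'=J$, and $\Del_JTh$ is bounded by a copy of $V(u+b+w_{J+1})$ built from $w_{J+2},w_{J+3},\dots$. If $d+w_J\ge u$, then $J'$ is the same as for the cut $J+1$. By induction, $\Del_{J'}Th$ is then dominated by $T\Del_{J+1}h$, which has the law of $V(d+w_J)$.

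If $d\ge u$, only the second case occurs and we are done. If $d<u$, it remains to show that $d+w_J$, given $w_J\ge u-d$, is stochastically smaller than $u+b+w$. This follows from the first condition in \eqref{eq:class} with $s=u-d$.
\end{proof}

Put $K=x+b$. We claim that for every profile and cut
\begin{equation}\label{eq:S}
 F(\Del_Jh)\ge F(h)+K\,\Prob(M^+>M^-).
\end{equation}
This is trivial for $J=N$. Otherwise we use induction on the number of servers.

Suppose there are no servers. Let $\xi=A(J+1)-A(J)$ and $U=M^++x\xi-M^-$. Then $U$ is independent of $\xi$. Deleting the step $\xi$ leaves a copy of the walk $A$, so
\[
 F(\Del_Jh)-F(h)=\E[(U+b)_+-(U-x\xi)_+]\ge b\,\Prob(U>0)+\E\min(x\xi,U_+).
\]
The last term equals $x\,\Prob(x\xi<U)=x\,\Prob(M^+>M^-)$, and \eqref{eq:S} follows.

For the induction step, note that $(Th^+)_j\le(Th^-)_j$ for $j\le J'$, while $(Th^+)_j>(Th^-)_j$ for $j>J'$. Hence $M^+>M^-$ exactly when every maximizer of $(Th)_j+\tilde R^N(j)$ exceeds $J'$. This is the event $\tilde M^+>\tilde M^-$ for the profile $Th$ and the cut $J'$. Lemma~\ref{lem:del} and the induction hypothesis give
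\[
 F(\Del_Jh)\ge\E\tilde F(\Del_{J'}Th)\ge\E\tilde F(Th)+K\,\Prob(M^+>M^-),
\]
which is \eqref{eq:S}.

Take $J=1$, $h_1=0$, $h_{k+1}=s$, and all other entries $-\infty$. Let $N\to\infty$ and subtract $\E R_x(1)$. With $\psi_k(s)=\E(s-Y_k)_+$ and $Y_0=0$, we obtain
\[
 \psi_k(s)+K\psi_k'(s)\le\psi_{k-1}(s+b)\qquad\text{for almost every }s .
\]
Multiplying by $e^{s/K}$ and integrating gives $\psi_k(s)\le\E\psi_{k-1}(s+b-K\xi)$, with $\xi$ an independent exponential variable. The means agree, so $Y_k\le_{\rm cx}Y_{k-1}+K\xi-b$. The upper bound follows by iteration.

\subsection{Adding a customer}

Let $\Ins_Jh=(h_1,\dots,h_J,-\infty,h_{J+1}+x,\dots,h_N+x)$, a profile of length $N+1$. Put
\[
 \zeta(u,v)=\tfrac12\max(u,v+\varepsilon)+\tfrac12\max(u,v-\varepsilon).
\]
We claim that
\begin{equation}\label{eq:S2}
 F(\Ins_Jh)\ge\E\,\zeta(M^-,M^+).
\end{equation}
With no servers, the left side is $\E\max(M^-,M^++x(1-\xi))$ with $\xi$ independent. Given on which side of $\log2$ the variable $\xi$ lies, $x(1-\xi)$ has mean $\pm x\log2$. Since $x>y_*\ge q(1)\ge4\varepsilon$, Jensen's inequality gives \eqref{eq:S2}.

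For the induction step put $g=Th^-$, and let $t$ be the first $j>J$ with $h_j>g_{j-1}-\varepsilon$. Put $t=N+1$ if there is none. The event $\{t=j\}$ depends only on $w_1,\dots,w_{j-1}$. So if $w$ is a fresh service time, then $w_1,\dots,w_{t-1},w,w_t,\dots,w_N$ are i.i.d. Use them to serve $\Ins_Jh$. The output is at least $\Ins_{t-1}h'$, where $h'_j=g_j$ for $j<t$, and $(h'_j)_{j\ge t}$ is produced by $w_t,\dots,w_N$ from the inputs
\[
 \max(h_t,\,g_{t-1}+w-x),\ h_{t+1},\ \dots,\ h_N .
\]
Define
\[
 M=\max_{j<t}[g_j+\tilde R^N(j)],\qquad s=g_{t-1}+\max_{t\le j\le N}[w_t+\dots+w_j+\tilde R^N(j)],\qquad M'=\max_{t\le j\le N}[h_j+R^N(j)].
\]
The induction hypothesis gives
\[
 F(\Ins_Jh)\ge\E\,\zeta\big(M,\max(M',s+w-x)\big).
\]
On the other side, $M^-=\max(M,s)$. The inputs $h_j$ with $J<j<t$ contribute at most $M^--\varepsilon$ to $M^+$, so $\zeta(M^-,M^+)=\zeta(\max(M,s),M')$.

Condition on everything except $w$, and compare both expressions with $\zeta(M,M')$. The first is never smaller. The second equals $\zeta(M,M')$ unless $s>\max(M,M'-\varepsilon)$, so assume this inequality. Then $t\le N$, and the definition of $t$ gives $M'>s-\varepsilon$. It follows that
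\[
 \zeta(s,M')-\zeta(M,M')\le\varepsilon,\qquad \zeta(M,M')\le s+2\varepsilon\le s+\tfrac12 .
\]
When $w>x+1$, the first expression is at least $s+1$. Its mean therefore exceeds $\zeta(M,M')$ by at least $q(x+1)/2\ge\varepsilon$. This proves \eqref{eq:S2}.

The two-point profiles used above now show that $Y_{k+1}-x\ge_{\rm cx}Y_k\pm\varepsilon$ for $k\ge1$, with an independent fair sign. Since $Y_1\ge_{\rm cx}x$, Theorem~\ref{thm:burke} is proved.

\section{Intuition for the scale}\label{sec:int}

This section is informal. The latency behaves like $D_x(n)$ for an $x$ at which the optimal path starts near customer $1$. Suppose that its fluctuations have size $\sigma$. Since $\E D_x(n)=l(x)$, the system cannot distinguish between the spacings $x\in I(\sigma)$.

By Theorem~\ref{thm:burke}, the departure times fluctuate like a random walk in the customer index. It takes about $\sigma^2$ customers to build up a fluctuation of size $\sigma$. Over that many customers, a change of $x$ by $|I(\sigma)|$ changes the departure times by $\sigma^2|I(\sigma)|$. Equating this with $\sigma$ gives \eqref{eq:sigma}. The argument uses only the stationarity of the customers, which is why the servers may be unequal.

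\section{Proof of Theorem~\ref{thm:scale} and Corollary~\ref{cor:cube}}\label{sec:scale}

\subsection{Preliminaries}

Call a process $(Z_j)_{j\in\Z}$ \emph{diffusive} if $\E e^{\theta(Z_j-Z_i)}\le e^{C\theta^2|j-i|}$ for all $i,j$ and $|\theta|\le c$. By Theorem~\ref{thm:burke}, the processes $D_x(j)-xj$ and $R_x(j)+xj$ are diffusive, uniformly for bounded $x$. So are $A(j)-j$ and the centered partial sums of the service times in one column. Lemma~\ref{lem:max} gives a maximal inequality for such processes.

Two crossing paths can exchange their tails, so
\begin{equation}\label{eq:quad}
 G(a,e')+G(a',e)\le G(a,e)+G(a',e')\qquad(a\le a',\ e\le e').
\end{equation}
For $h,h':\Z\to[-\infty,\infty)$, write $h\prec h'$ if $h(a')+h'(a)\le h(a)+h'(a')$ whenever $a<a'$. Put $H(n)=\max_a[h(a)+G(a,n)]$, and define $H'$ from $h'$ in the same way. Then
\begin{equation}\label{eq:comp}
 h\prec h',\ n\le n'\quad\Longrightarrow\quad H(n')+H'(n)\le H(n)+H'(n').
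\end{equation}
Indeed, let $a$ attain $H(n')$ and let $a'$ attain $H'(n)$. Use \eqref{eq:quad} if $a\le a'$, and use $h\prec h'$ otherwise.

Let $h_j(a)=(A(a)-A(j))/\alpha$ for $a\le j$, and $h_j(a)=-\infty$ for $a>j$. For $\alpha=0$ this means $0$ at $a=j$ and $-\infty$ elsewhere. Put
\[
 L_j(n)=\max_a[h_j(a)+G(a,n)],\qquad \ell(n)=\E L_1(n).
\]
Then $L:=L(m,n)=L_1(n)$, and $L_j(n)$ has the law of $L_1(n-j+1)$. For $\alpha>0$ these definitions make sense for all $n\in\Z$, and under the first alternative of \eqref{eq:H} we prove the theorem for all $n\in\Z$. Since $A(a)\le0$ for $a\le1$,
\begin{equation}\label{eq:LD}
 G(1,n)\le L\le D_x(n)\qquad\text{for }y_*<x\le1/\alpha .
\end{equation}
In particular $\E L\le l_*$.

Write $I(\sigma)=[x_1,x_2]$ and let $x_0$ be its midpoint. Convexity and \eqref{eq:sigma} give the following three facts.
\begin{enumerate}[(F1)]
\item $|l'|\le4\sigma^2$ on the middle half of $[x_1,x_2]$.
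\item $l'\le-\sigma^2$ on $(y_*,x_1]$.
\item If $x_2<1/\alpha$, then $l'\ge\sigma^2$ on $[x_2,\infty)$, and hence $\sigma^2\le n-1$.
\end{enumerate}
There is also a constant $X\ge1$ such that
\begin{equation}\label{eq:X}
 x_2\le X;\qquad\text{if }1/\alpha>X,\text{ then }n\ge2,\ \ l_*\le Cn,\ \text{ and }l'\ge n/4\text{ on }[X,\infty).
\end{equation}
This is clear if $\alpha\ge1/\Gamma$. Otherwise Lemma~\ref{lem:basic}(iii) and convexity give $-W'(x)\le m/(x-X_1)$ for $x>X_1$. So $l'\ge n/4$ beyond a constant $X'$, and $l(X')\le Cn$. Then $x_2\le X'+\min(1/\sigma,4\sigma/n)\le X'+2$, which proves \eqref{eq:X}. Note that $\sigma\ge1/X$.

\subsection{Concentration in equilibrium}

Let $\|Y\|=\inf\{s>0:\E e^{|Y|/s}\le2\}$.

\begin{prop}\label{prop:conc}
Fix $X_0$. Let $n\in\Z$, and suppose that $|l'|\le\varphi$ on $[x-\delta,x+\delta]\subset(y_*,X_0]$. Then
\[
 \|D_x(n)-l(x)\|\le C(\sqrt\varphi+\delta^{-1}),\qquad\|\tau_x(n)-1\|\le C(\varphi+\delta^{-2}).
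\]
\end{prop}

\begin{proof}
For $y$ in the interval put $s(y)=\|D_y(n)-l(y)\|$ and $u(y)=1+\|\tau_y(n)-1\|$. The function $s$ is bounded, by Lemma~\ref{lem:basic}(i) and the monotonicity of the sojourn time in $y$.

We first bound $u$ in terms of $s$. We have
\begin{equation}\label{eq:tangent}
 D_{y'}(n)\ge D_y(n)+(y'-y)A(\tau_y(n)).
\end{equation}
Apply this with $y'=y\pm\eta$ to bound $|A(\tau_y(n))|$. Since $\|\sup_a(|a-1|-2|A(a)|)\|\le C$, we get
\begin{equation}\label{eq:us}
 u(y)\le C\big(1+\varphi+\eta^{-1}[s(y-\eta)+s(y)+s(y+\eta)]\big).
\end{equation}

Next we show that $s(y)\le C\sqrt{u(y)}$. The variables $Y=D_y(n)$ and $Y'=D_y(n+k)-yA(k+1)$ have the same law. Outside an event of probability at most $4e^{-k/(2u(y))}$, we have $|\tau_y(n)-1|<k/2$ and $|\tau_y(n+k)-k-1|<k/2$. The two optimal paths are then disjoint, since a common vertex would contradict the uniqueness of $\tau_y(n)$. Condition on $A$ and apply the BK inequality to paths starting in these two windows. The two resulting conditional probabilities depend on disjoint sets of steps of $A$. Hence
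\[
 \Prob(Y>v+t,\,Y'>v)\le\Prob(Y>v+t)\Prob(Y>v)+4e^{-k/(2u(y))} .
\]
Subtract this from $\Prob(Y>v+t)$, and bound $\Prob(Y-Y'>t)$ by Lemma~\ref{lem:max}(i). This gives
\[
 \Prob(Y>v+t)\,\Prob(Y\le v)\le4e^{-c\min(t^2/k,\,t)}+4e^{-k/(2u(y))} .
\]
For $t\ge\sqrt{u(y)}$ choose $k=\lceil t\sqrt{u(y)}\rceil$. Take $v$ to be a median of $Y$, and then that median minus $2t$. Both tails of $Y$ are at most $C\exp(-ct/\sqrt{u(y)})$, as claimed.

Finally let $d(y)=\delta-|y-x|$ and $S=\sup_yd(y)s(y)<\infty$. With $\eta=d(y)/2$, the two bounds give
\[
 c\,s(y)^2\le u(y)\le C\big(1+\varphi+S/d(y)^2\big).
\]
Thus $S^2\le C(1+\delta^2\varphi+S)$, and so $S\le C(1+\delta\sqrt\varphi)$. Now take $y=x$.
\end{proof}

By (F1), we may apply the proposition at $x_0$ with $\delta=1/(4\sigma)$. We obtain
\begin{equation}\label{eq:x0}
 \|D_{x_0}(n)-l_*\|\le C\sigma,\qquad\|\tau_{x_0}(n)-1\|\le C\sigma^2 .
\end{equation}

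\subsection{Two comparison spacings}

Let $\kappa$ exceed a large constant. Call an event \emph{likely} if its probability is at least $1-Ce^{-c\kappa}$. Call $\kappa$ \emph{exceptional} if $\kappa^2>\sigma$, $\kappa^4>n$ and $1/\alpha>X$. Let $\rho_x$ be the maximizing $e$ in $R_x(1)$.

\begin{lem}\label{lem:two}
If $\kappa$ is not exceptional, there are $y_*<x^-<x_0<x^+$ with $x^+-x^-\le C\kappa^2/\sigma$ such that:
\begin{enumerate}[(i)]
\item it is likely that $A(\tau_{x^-}(n))\le-\sigma^2/2$ and $\rho_{x^-}\ge n$;
\item either $x^+=1/\alpha$, or else $x^+\le X+24$ and it is likely that $\tau_{x^+}(n)\ge1$ and $\rho_{x^+}\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $y$ \emph{regular} at level $\varphi$ if, with $\delta=\kappa^2/\sqrt\varphi$, we have $\varphi\le|l'|\le4\varphi$ on $(y-3\delta,y+3\delta)\subset(y_*,X+24]$. Suppose that $y$ is regular and $l'(y)<0$. Put $y'=y+\delta$ and $\tau=\tau_y(n)$. By Proposition~\ref{prop:conc}, it is likely that $|\tau-1|\le\kappa\varphi$ and that $D_y(n)$ and $D_{y'}(n)$ are within $\kappa\sqrt\varphi$ of their means. Then
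\begin{equation}\label{eq:gap}
 D_y(n)-D_{y'}(n)\ge\kappa^2\sqrt\varphi/2,
\end{equation}
and \eqref{eq:tangent} gives $A(\tau)\le-\varphi/2$.

We have $R_y(\tau)+yA(n)\ge G(\tau,n)=D_y(n)-yA(\tau)$. So by Lemma~\ref{lem:max}(ii) it is likely that
\[
 \max_e\,[G(1,e)-y(A(e)-A(n))]=R_y(1)+yA(n)\ge D_y(n)-C\kappa^{3/2}\sqrt\varphi .
\]
Also $G(1,e)\le D_{y'}(e)$. By the same lemma it is likely that, for all $e\le n$,
\[
 G(1,e)-y(A(e)-A(n))\le D_{y'}(n)+(y'-y)(e-n)+\delta|e-n|+C\kappa^2/\delta=D_{y'}(n)+C\sqrt\varphi .
\]
With \eqref{eq:gap}, these two bounds force $\rho_y>n$. If instead $l'(y)>0$, the same argument with $y'=y-\delta$ and $e\ge n$ shows that it is likely that $A(\tau)\ge\varphi/2$ and $\rho_y<n$.

It remains to find regular points. Starting at $x_1$ and moving left, lay down consecutive intervals of lengths $6\kappa^2/\sqrt{\varphi_j}$, where $\varphi_j=4^j\sigma^2$ and $j\ge0$. Their total length is $12\kappa^2/\sigma$. If $|l'|\ge\varphi_j$ on the $j$-th interval, then either its midpoint is regular, or $|l'|\ge\varphi_{j+1}$ on the next interval. By (F2) this applies for $j=0$. If $x_1-y_*>12\kappa^2/\sigma$, then $l'$ is bounded on the union of the intervals, so some midpoint is regular, and we take it as $x^-$. Otherwise we take $x^-$ so close to $y_*$ that (i) holds, by Lemma~\ref{lem:basic}(ii) for the tandem and for its reversal.

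If $1/\alpha\le x_2+X\kappa^2/\sigma$, put $x^+=1/\alpha$. Suppose not. If $\kappa^2\le\sigma$, run the same search to the right from $x_2$, using (F3). It stays below $X+12$. If $\kappa^2>\sigma$, then $1/\alpha>X$, and so $\kappa^4\le n$. In this case run the search from $X$ with $\varphi_j=4^{j-1}n$, using \eqref{eq:X}. It stays below $X+24\le C\kappa^2/\sigma$.
\end{proof}

\subsection{The tail bound}

The upper tail of $L-l_*$ is controlled by \eqref{eq:LD} and \eqref{eq:x0}. We show that it is likely that
\begin{equation}\label{eq:low}
 L\ge l_*-C\kappa^4\sigma .
\end{equation}
This gives the tail bound in Theorem~\ref{thm:scale}, and hence the upper bounds on $l_*-\E L$ and $\Var L$.

If $\kappa$ is exceptional, then \eqref{eq:X} gives $L\ge0$ and $l_*\le C\kappa^4$, so \eqref{eq:low} is certain. Otherwise let $\tau=\tau_{x_0}(n)$. It is likely that the events of Lemma~\ref{lem:two} hold, that $D_{x_0}(n)\ge l_*-\kappa\sigma$, and that $|\tau-1|\le\kappa\sigma^2$. By Lemma~\ref{lem:max}(ii), it is also likely that
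\[
 |A(\tau)-(\tau-1)|+|R_x(1)-R_x(\tau)-x(\tau-1)|\le C\kappa^{3/2}\sigma
\]
for $x=x^-$, and for $x=x^+$ if $x^+\ne1/\alpha$.

If $\tau\le1$ and $x^+=1/\alpha$, then $L\ge D_{x_0}(n)-(x^+-x_0)|A(\tau)|$, which gives \eqref{eq:low}. In the other cases put $x=x^-$ if $\tau>1$, and $x=x^+$ if $\tau\le1$. Then $1<\tau\le n\le\rho_x$ or $\tau\le1\le\rho_x\le n$. In both cases \eqref{eq:quad} yields
\[
 G(1,n)-G(\tau,n)\ge G(1,\rho_x)-G(\tau,\rho_x)\ge R_x(1)-R_x(\tau).
\]
Therefore $L\ge D_{x_0}(n)-|x-x_0|\,|\tau-1|-C\kappa^{3/2}\sigma$, and \eqref{eq:low} follows.

\subsection{The lower bound on the variance}

Put $\phi(n)=\E(L_1(n)-\ell(n))_+=\frac12\E|L_1(n)-\ell(n)|$. It suffices to prove that $\phi(n)\ge c\sigma$. The variable $L$ is the sum of $w(m,n)$ and an independent term, so $\phi(n)\ge q(B+1)$. We may therefore assume that $\sigma$ exceeds any given constant.

\emph{Step 1: the curvature of the mean.} Let $N=\lfloor\sigma^2/4\rfloor$. If $x_2=1/\alpha$, then $\alpha\ge1/X$. Otherwise $N\le n/4$ by (F3). In both cases \eqref{eq:H} holds for $n\pm N$, with a larger constant. Replacing $n$ by $n\pm N$ adds to $l$ the constant $\pm Nx_0$ and the function $\pm N(x-x_0)$. This function has absolute value at most $\sigma/8$ on $[x_1,x_2]$. By (F2) and (F3), the new minimum is still attained in that interval. So the new minimum is within $\sigma/8$ of $l_*\pm Nx_0$, and the new scale is at most $2\sigma$. The tail bound now gives
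\[
 2\ell(n)-\ell(n+N)-\ell(n-N)\le C\sigma .
\]
Since $h_1\prec h_{k+1}$, \eqref{eq:comp} gives
\begin{equation}\label{eq:Lquad}
 L_1(n+k)+L_{k+1}(n)\le L_1(n)+L_{k+1}(n+k).
\end{equation}
Taking expectations, we see that $\ell$ is concave. Hence
\begin{equation}\label{eq:curv}
 2\ell(n)-\ell(n+k)-\ell(n-k)\le Ck/\sigma\qquad(1\le k\le N).
\end{equation}

\emph{Step 2: reduction to an increment.} Let $U_1$ and $U_2$ be the two terms on the left of \eqref{eq:Lquad}, minus their means. Both are nondecreasing in the service times and nonincreasing in the steps of $A$. By Harris's inequality $\E[U_2;U_1>0]\ge0$, so $\E(U_1+U_2)_+\ge\E(U_1)_+$. Then \eqref{eq:Lquad} and \eqref{eq:curv} give $\phi(n+k)\le2\phi(n)+Ck/\sigma$. With $\Delta=L_1(n+k)-L_1(n)$, it follows that
\begin{equation}\label{eq:inc}
 \E|\Delta-\E\Delta|\le6\phi(n)+Ck/\sigma .
\end{equation}

\emph{Step 3: the increment fluctuates.} Let $\Delta_x=D_x(n+k)-D_x(n)$. It has mean $kx$, and it is nondecreasing in $x$ by \eqref{eq:comp}. For $k\ge2$, Theorem~\ref{thm:burke} gives $\E(\Delta_{x_0}-kx_0)_\pm\ge c\sqrt k$ and $\Var\Delta_{x_0}\le Ck$. By the Paley--Zygmund inequality, there is a constant $c_1>0$ such that, for both signs,
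\begin{equation}\label{eq:PZ}
 \Prob\big(\pm(\Delta_{x_0}-kx_0)\ge c_1\sqrt k\big)\ge c_1 .
\end{equation}

Take $x^\pm$ from Lemma~\ref{lem:two}, with $\kappa^2\le\sigma$. The restriction of $x^-A$ to $a\le1$ precedes $h_1$ in the order $\prec$. So \eqref{eq:comp} gives $\Delta\ge\Delta_{x^-}$ whenever $\tau_{x^-}(n+k)\le1$. By translation invariance, the probability that this condition fails is
\[
 \Prob(\tau_{x^-}(n)>1-k)\le Ce^{-c\kappa}+\Prob(A(1-k)\le-\sigma^2/2)\le Ce^{-c\kappa}+2k/\sigma^2 .
\]
Also, $h_1$ precedes both $A/\alpha$ and the restriction of $x^+A$ to $a\ge1$. So $\Delta\le\Delta_{x^+}$ whenever $x^+=1/\alpha$ or $\tau_{x^+}(n)\ge1$. Markov's inequality for $\Delta_{x^+}-\Delta_{x^-}$ now gives
\[
 \Prob\big(|\Delta-\Delta_{x_0}|>c_1\sqrt k/2\big)\le Ce^{-c\kappa}+2k/\sigma^2+C\kappa^2\sqrt k/\sigma .
\]
Fix $\kappa$ large, and then take $k=\lfloor\eta\sigma^2\rfloor$ with $\eta$ small, so that the right side is below $c_1/2$. By \eqref{eq:PZ}, $\E|\Delta-\E\Delta|\ge c_1^2\sqrt k/4$. After decreasing $\eta$ if necessary, \eqref{eq:inc} gives $\phi(n)\ge c\sigma$. Theorem~\ref{thm:scale} is proved.

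\subsection{Proof of Corollary~\ref{cor:cube}}

Let $D^i_x(j)$ be the departure time of customer $j$ from server $i$, with $D_x^0=xA$.

\begin{lem}\label{lem:W}
Fix $c_0,X_0>0$, and let $y_*+c_0\le x\le X_0$.
\begin{enumerate}[(i)]
\item $cm\le-W'(x)\le Cm$.
\item Let $\alpha=0$, $n\ge2$ and $|l'(x)|\le1$. If $\delta\le\min(1,c_0/2)$ and $W'(x+\delta)-W'(x-\delta)\le\delta^{-2}$, then $\sigma\le C/\delta$ and $\E|G(1,n)-l(x)|^2\le C/\delta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The time that customer $1$ spends in queue $i$ is
\[
 \max_{a\le1}\Big[D_x^{i-1}(a)-D_x^{i-1}(1)+\sum_{j=a}^1w(i,j)\Big].
\]
By Lemma~\ref{lem:max}(ii), its mean is at most $C$, and this remains true with $x-c_0/2$ in place of $x$. Keeping only $a\in\{0,1\}$ and using Jensen's inequality, we see that its mean is at least $y_i+q(x+1)$. Sum over $i$. Convexity gives the upper bound. Together with Lemma~\ref{lem:basic}(iii) for $\eta=q(X_0+1)/2$, it also gives the lower bound.

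(ii) By (i), \eqref{eq:H} holds with a fixed $\Gamma$. The minimizer of $l$ is bounded by \eqref{eq:X}, so $l(x)-l_*\le C$. On $[x-\delta,x+\delta]$ we have $l\le l_*+C/\delta$. Thus $\sigma\le C/\delta$, and Theorem~\ref{thm:scale} applies.
\end{proof}

We prove part (i) of the corollary. If $\Var L<\eta^2m^{2/3}$, then $1/X\le\sigma\le s:=C\eta m^{1/3}$. By (F1), there is then an interval in $(0,X]$ of length at least $1/(2s)$ on which $|W'+n-1|\le4s^2$. A given point lies in such an interval for at most $8s^2+1$ values of $n$. So there are at most $2sX(8s^2+1)\le C\eta^3m$ such values.

For part (ii) we may assume that $\eta$ is small. Put $\delta=C_1\eta m^{-1/3}$ with $C_1$ a large constant. By Lemma~\ref{lem:W}(i), the integral of $W'(x+\delta)-W'(x-\delta)$ over $[y_*+c_0,X_0]$ is at most $C\delta m$. So the integrand exceeds $\delta^{-2}$ only on a set of measure at most $C\delta^3m\le C\eta^3$. Outside this set Lemma~\ref{lem:W}(ii) applies.

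\section{Proof of Theorem~\ref{thm:phase}}\label{sec:phase}

We have $l_*\ge\E L\ge cm$, so the first assertion follows once $\sigma=O(\sqrt m)$. If $x_2<1/\alpha$, this is (F3). If $x_2=1/\alpha$ and $\sigma$ is large, then $x_1$ stays away from $y_*$, and (F2) and Lemma~\ref{lem:W}(i) give $\sigma^2\le-W'(x_1)\le Cm$.

\subsection{Case (a)}

\begin{prop}\label{prop:sub}
Let $\alpha=0$ and $m\to\infty$ with $n\asymp m$. If $l$ has a minimizer $x\ge y_*+c_0$, with $c_0>0$ fixed, then $\sigma=o(\sqrt m)$.
\end{prop}

\begin{proof}
We showed that $\E|L-\E L|\ge c\sigma$, so it suffices to prove that $\E|L-\E L|=o(\sqrt m)$. We use the averaging method of Benjamini, Kalai and Schramm \cite{BKS}. Since the servers are unequal, we first have to exclude that a few columns carry much of the optimal path.

\emph{Step 1: long columns.} Choose an optimal path for $G(1,n)$ by a fixed rule. Suppose it occupies the rows $a_i,\dots,e_i$ of column $i$, and let $N_i=e_i-a_i+1$. Telescoping along the path gives
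\[
 D_x(n)-G(1,n)\ge\sum_{i=1}^m\Big[D_x^i(e_i)-D_x^i(a_i)-\sum_{a_i<j\le e_i}w(i,j)\Big].
\]
Every bracket is nonnegative. Apply Lemma~\ref{lem:max}(i), with a union bound over all columns and all pairs of rows in $[1,n]$. With probability at least $1-m^{-2}$, every bracket with $N_i>\log^2m$ is at least $cN_i$. The left side has mean $l_*-\E L\le C\sigma\le C\sqrt m$. Hence $\sum_i\E[N_i;N_i>\log^2m]\le C\sqrt m$. Call column $i$ \emph{long} if $\E N_i>m^{1/8}$. Then
\begin{equation}\label{eq:long}
 \sum_{i\text{ long}}\E N_i\le C\sqrt m .
\end{equation}

\emph{Step 2: averaging.} Let $k=\lceil m^{1/4}\rceil$ and $f=k^{-1}\sum_{t=0}^{k-1}G(1+t,n+t)$. Both $f$ and $L$ have mean $\ell(n)\le Cn$, and both are at most $G(1,n+k)$. Since $\ell$ is concave and nonnegative,
\[
 \E|f-L|\le2(\ell(n+k)-\ell(n))\le Ck .
\]
It remains to show that $\Var f=o(m)$.

For a site $v$, let $\chi_v$ be the fraction of the $k$ optimal paths that visit $v$. Replacing $w_v$ by $w'_v$ lowers $f$ by at most $(w_v-w'_v)_+\chi_v$. Put $p_v=2\E[w_v\chi_v]$, so that $\sum_vp_v\le Cm$. By \eqref{eq:long} and truncation of the weights at $\log^2m$, the long columns contribute $o(m)$ to this sum. In any other column $\E\chi_v\le\E N_i/k\le m^{-1/8}$, so $p_v\le Cm^{-1/16}$.

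\emph{Step 3: the variance.} Write each $w_v$ as the quantile function of its law, evaluated at an independent uniform variable. Let $\mathcal V$ be generated by the first $d$ binary digits of all these uniform variables. Given $\mathcal V$, let $(w'_v)$ be an independent copy of $(w_v)$. Quantile functions are monotone and the tails are uniformly exponential. So $\E|w_v-w_v'|^6\le\eta_d^3$, where $\eta_d\to0$ as $d\to\infty$, uniformly over the laws. The Efron--Stein inequality and \eqref{eq:martin} give
\[
 \E\Var(f\mid\mathcal V)\le\E\sum_v\chi_v(w_v-w'_v)^2\le C\eta_dm .
\]

Now let $g=\E[f\mid\mathcal V]$, and let $\partial g$ be its change when one of the $d$ digits at $v$ is flipped. The flip is a measure-preserving involution, so $\|\partial g\|_1\le p_v$. Also $|\partial g|\le2^{d+1}B$, so $\|\partial g\|_2^2\le C_dp_v$. In Talagrand's inequality \eqref{eq:tal}, the long columns therefore contribute $o(m)$. At any other site, either $\|\partial g\|_2\le p_v^{3/4}$ or $\|\partial g\|_2/\|\partial g\|_1\ge p_v^{-1/4}$. In both cases its term is at most $C_dp_v/\log m$. Thus $\Var g=o(m)$ for each $d$. Letting $d\to\infty$ completes the proof.
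\end{proof}

This proves (a) for $\alpha=0$. For $\alpha>0$, let $\sigma_0$ be the scale without arrivals. The constraint $x\le1/\alpha$ does not change $l_*$. It either leaves $I(\sigma_0)$ unchanged or leaves it with length at least $c_0$. So $\sigma\le\max(\sigma_0,1/c_0)$, and (a) follows.

The other two cases use the following consequence.

\begin{lem}\label{lem:flat}
Consider a sequence of tandems with at most $m$ servers, and a bounded sequence $x=x(m)\ge y_*+c_0$. Then, for every $\Lambda=\Lambda(m)$ that tends to infinity slowly enough, $\delta=\Lambda/\sqrt m$ satisfies
\[
 W'(x+2\delta)-W'(x-2\delta)\le\delta^{-2}\qquad\text{for all large }m .
\]
\end{lem}

\begin{proof}
It suffices to show that the left side is $o(m)$ for each fixed $\Lambda$. Suppose that it is at least $\eta m$ along a subsequence. Let $n-1$ be an integer nearest to the average of $-W'(x\pm2\delta)$, and take $\alpha=0$. By Lemma~\ref{lem:W}(i), both $n$ and the number of servers are comparable to $m$. We have $\pm l'(x\pm2\delta)\ge\eta m/3$. So the minimizers of $l$ lie within $2\delta$ of $x$, and $|I(s)|\le4\Lambda/\sqrt m+6s/(\eta m)$. Then $\sigma/\sqrt m$ stays away from zero, which contradicts Proposition~\ref{prop:sub}.
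\end{proof}

\subsection{Case (b)}

Let $x=1/\alpha$ and $N=\lfloor-l'(x)\rfloor\asymp m$, and take $\delta$ from Lemma~\ref{lem:flat}. For the batch size $n+N$, the derivative of $l$ has absolute value at most $1+\delta^{-2}$ on $[x-\delta,x+\delta]$. Apply Proposition~\ref{prop:conc} with that batch size, and shift the labels of the customers by $N$. We get
\[
 \|D_x(n)-l(x)-x(A(1-N)+N)\|\le C/\delta=o(\sqrt m),\qquad\|\tau_x(n)-1+N\|\le C/\delta^2=o(m).
\]
By the second bound, $\tau_x(n)\le1$ with probability tending to one, and on this event $L=D_x(n)$. The central limit theorem for $A(1-N)$ now proves (b).

\subsection{Case (c)}

We treat the two alternatives together, putting $\hat x=y_*$ in the second. In the first, $\hat x$ is bounded by Lemma~\ref{lem:basic}(iii). Choose $\delta=\Lambda/\sqrt m$ so that Lemma~\ref{lem:flat} holds at $\hat x$ for every block. Put
\[
 k_p=\lfloor-W_p'(\hat x)\rfloor,\qquad N=n-1-\sum_{p=0}^rk_p=l_\circ'(\hat x)+O(1).
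\]
Then $N\ge0$. It is bounded in the first alternative and comparable to $m$ in the second.

Let $G_p$ and $D_{p,x}$ refer to block $p$. For an empty block put $G_p=0$ and $D_{p,x}=xA$. Let $H(a)$ be the time at which customer $a$ reaches the first slow server. Let $\Sigma_p(a,e)$ be the sum of the service times of customers $a,\dots,e$ at the $p$-th slow server, and let $\bar\Sigma_p(a,e)$ be this sum minus its mean. Then
\begin{equation}\label{eq:split}
 L=\max\Big[H(a_1)+\sum_{p=1}^r\big(\Sigma_p(a_p,e_p)+G_p(e_p,a_{p+1})\big)\Big],
\end{equation}
where the maximum is over $a_1\le e_1\le a_2\le\dots\le e_r\le a_{r+1}=n$. Put $e_0=1$, $u_p=a_{p+1}-e_p-k_p$ and $U=\sum_{p=0}^r|u_p|$. Let $M$ be the maximum of $\sum_p\bar\Sigma_p(a_p,e_p)$ over the tuples with $U=0$. For these tuples the lengths $e_p-a_p$ are arbitrary nonnegative integers with sum $N$. We claim that
\begin{equation}\label{eq:claim}
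 \big(L-l_\circ(\hat x)-M\big)/\sqrt m\to0\qquad\text{in probability.}
\end{equation}
This proves (c). In the first alternative $M$ is tight. In the second, shift the labels in the $p$-th slow column by $k_0+\dots+k_{p-1}$. Donsker's theorem then shows that $M/\sqrt N$ converges to the right side of \eqref{eq:gue}.

\emph{Lower bound.} Evaluate \eqref{eq:split} at a tuple that attains $M$, and use $H(a_1)\ge G_0(1,a_1)$. The tuple depends only on the slow servers. So the term of block $p$ has the law of $G_p(1,1+k_p)$. By Lemma~\ref{lem:W}(ii), this term differs from $W_p(\hat x)+k_p\hat x$ by $O(1/\delta)=o(\sqrt m)$ in $L^2$. (If $k_p=0$, the block has bounded size and the estimate is trivial.) The slow servers contribute $M+N\hat x+O(1)$ in both alternatives. This gives one half of \eqref{eq:claim}.

\emph{Upper bound.} With probability tending to one, the optimal path for $L$ stays in the rows $[-\Lambda m,n]$. This is clear for $\alpha=0$. For $\alpha>0$, \eqref{eq:quad} shows that the path starts no lower than $\tau_{1/\alpha}(1)$, and $\E|A(\tau_{1/\alpha}(1))|=|W'(1/\alpha)|\le Cm$.

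Cover $[-\Lambda m,\Lambda m]$ by a grid of spacing $\lceil\delta^{-2}\rceil$. It has $O(\Lambda^3)$ points. Apply Lemma~\ref{lem:max}(ii) at each of them, with $\kappa=\Lambda^{1/4}$. With probability tending to one,
\begin{equation}\label{eq:mod}
 |Z_j-Z_i|\le\frac{\delta|j-i|}{8r}+C\sqrt{m/\Lambda}\qquad(|i|\le\Lambda m,\ j\in\Z).
\end{equation}
Here $Z$ is any one of $A(j)-j$, the centered partial sums of a slow column, or $D_{p,x}(j)-xj$ with $x=\hat x\pm\delta$. By Proposition~\ref{prop:conc}, Lemma~\ref{lem:flat} and a union bound, we may also assume that at every grid point $g$
\[
 D_{p,x}(g+k_p)-xA(g)\le W_p(\hat x)+k_p\hat x+C\sqrt{m/\Lambda}\qquad(x=\hat x\pm\delta).
\]
Now use $G_p(e,a)\le D_{p,x}(a)-xA(e)$, with $x=\hat x-\delta$ if $u_p\ge0$ and $x=\hat x+\delta$ otherwise. The last two displays give, for all tuples in the rows $[-\Lambda m,n]$,
\[
 G_p(e_p,a_{p+1})\le W_p(\hat x)+\hat x(a_{p+1}-e_p)-\delta|u_p|/2+C\sqrt{m/\Lambda}.
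\]
By \eqref{eq:LD}, the same bound with $p=0$ holds for $H(a_1)$. Since $y_*\le\hat x$, we conclude that
\[
 L-l_\circ(\hat x)\le\max\Big[\sum_{p=1}^r\bar\Sigma_p(a_p,e_p)-\delta U/2\Big]+C\sqrt{m/\Lambda}.
\]
The lengths $e_p-a_p$ of any tuple add up to $N-\sum_pu_p$. So there is a tuple with all $u_p=0$ whose entries differ from those of the given one by at most $2U$. By \eqref{eq:mod}, moving the $2r$ endpoints changes $\sum_p\bar\Sigma_p$ by at most $\delta U/2+C\sqrt{m/\Lambda}$. This proves \eqref{eq:claim}, and Theorem~\ref{thm:phase} follows.

\section{Appendix. Standard inequalities}

\begin{lem}\label{lem:max}
Let $Z$ be diffusive and let $i\in\Z$.
\begin{enumerate}[(i)]
\item $\Prob(|Z_j-Z_i|>t)\le2\exp(-c\min(t^2/|j-i|,\,t))$.
\item Let $\delta>0$ and $\kappa\ge1$. With probability at least $1-Ce^{-c\kappa}$, we have $|Z_j-Z_i|\le\delta|j-i|+\kappa^2/\delta$ for all $j$. In particular, for $\delta=\kappa/\sqrt k$, we have $|Z_j-Z_i|\le2\kappa\sqrt k$ whenever $|j-i|\le k$.
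\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Chernoff's bound. Let $k$ be a power of two and $t\ge1$. There are $2^{s+1}$ dyadic intervals of length $2^{-s}k$ in $[i-k,i+k]$. The increment over each of them exceeds $2^{-s/4}t\sqrt k$ in absolute value with probability at most $2\exp(-c2^{s/4}t)$. Summing over $s$ and adjusting the constants, we get
\[
 \Prob\Big(\max_{|j-i|\le k}|Z_j-Z_i|>t\sqrt k\Big)\le Ce^{-ct}\qquad\text{for all real }k,t>0 .
\]
For (ii), apply this for all $s\ge0$ with $k=2^s\kappa^2/\delta^2$ and $t=2^{s/2}\kappa/2$, so that $t\sqrt k=\delta k/2$.
\end{proof}

Besides the inequalities of Harris and of Efron and Stein, we used the following three results.

\emph{The BK inequality} \cite{BK,AGH}. For increasing events $E,E'$ of finitely many independent real variables, the probability that they occur on disjoint sets of coordinates is at most $\Prob(E)\Prob(E')$.

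\emph{Greedy paths} \cite{Martin}. Place independent Bernoulli weights with parameters at most $p$ on $\Z^2$. The expected maximal weight of a path with $N$ sites from a given vertex is at most $CN\sqrt p$. Integrating over level sets shows that, for independent $X_v\ge0$ with $\E X_v^3\le\eta^3$,
\begin{equation}\label{eq:martin}
 \E\max_\pi\sum_{v\in\pi}X_v\le CN\int_0^\infty\min\big(1,(\eta/t)^{3/2}\big)\,dt\le C\eta N .
\end{equation}

\emph{Talagrand's inequality} \cite{Tal}. Let $g$ be a function of finitely many independent fair bits, and let $\partial_jg$ be its change when bit $j$ is flipped. Then
\begin{equation}\label{eq:tal}
 \Var g\le C\sum_j\frac{\|\partial_jg\|_2^2}{1+\log(\|\partial_jg\|_2/\|\partial_jg\|_1)} .
\end{equation}

\end{document}
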